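\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\invlim}{\varprojlim}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tor}{\mathcal{T}\!or}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

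\begin{document}

\title{Formal GAGA for Brauer classes over adic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a proper scheme over an $I$-adically complete Noetherian ring $A$, and let $X_n$ be its reduction modulo $I^{n+1}$. Grothendieck asked whether a class in $H^2(X,\Gm)$ is determined by its restrictions to the $X_n$. For $A$ quasi-excellent of finite dimension, we show that this holds exactly when $X$ and $X_n$ have the same Picard number for large $n$. If $A$ contains $\QQ$, we show that it always holds, with no further condition on $A$, and that the cohomological Brauer group of $X$ is the limit of those of the $X_n$. This extends the main theorems of Kresch and Mathur to arbitrary ideals and arbitrary proper schemes. In characteristic $p$, the criterion can fail over non-excellent rings.
\end{abstract}
\maketitle

\section{Introduction}

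Let $A$ be an $I$-adically complete Noetherian ring, let $X$ be a proper $A$-scheme, and put $X_n=X\otimes_AA/I^{n+1}$. A line bundle on $X$ can be recovered from its restrictions to the $X_n$. Grothendieck \cite[Rem.\ 3.4]{Brauer3} raised the corresponding question one degree higher: is
\[
\phi\colon H^2(X,\Gm)\to\invlim H^2(X_n,\Gm)
\]
injective? Extending work of Grothendieck and Geisser--Morin \cite{GM}, Binda--Porta \cite{BP} showed that $\Ker(\phi)$ embeds in ${\invlim}^1\Pic(X_n)$. So the answer is yes if the system $(\Pic(X_n))$ is Mittag-Leffler.

The strongest results known to us are those of Kresch and Mathur \cite{KM}. Suppose that $A$ is local and $I$ is maximal. In residue characteristic $p$ they prove that injectivity of $\phi$ forces $X$ and $X_0$ to have the same N\'eron--Severi rank, and in this way they obtain counterexamples. They prove the converse if $X$ is flat, or if the residue field is finite or algebraically closed. In residue characteristic zero they prove that $\phi$ is injective and that $\Br'=H^2(-,\Gm)_{\mathrm{tors}}$ satisfies formal GAGA. For general $I$, they obtain these last conclusions when $A$ is a reduced $\QQ$-algebra and $X$ is flat with normal fibers.

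We treat arbitrary $I$ and arbitrary proper $X$, in all characteristics. Let $\Pic^\tau$ denote the group of line bundles that are numerically trivial on all fibers, and put $N=\Pic/\Pic^\tau$. Restriction gives inclusions of finitely generated free abelian groups
\[
N(X)\subset\dots\subset N(X_1)\subset N(X_0),
\]
and we set
\[
\delta=\lim_{n\to\infty}\rk N(X_n)-\rk N(X).
\]

\begin{Theorem}\label{main}
Suppose $A$ is quasi-excellent of finite Krull dimension. For every proper $A$-scheme $X$, the following are equivalent:
\begin{itemize}
\item[(a)] $(\Pic(X_n))$ is Mittag-Leffler;
\item[(b)] ${\invlim}^1\Pic(X_n)=0$;
\item[(c)] $\phi$ is injective;
\item[(d)] $\phi$ is injective on $\Br'(X)$;
\item[(e)] $\delta=0$.
\end{itemize}
Moreover, there is an integer $d\geq1$ such that $\Ker(\phi)[\ell]\cong(\ZZ/\ell\ZZ)^\delta$ for every positive integer $\ell$ prime to $d$.
\end{Theorem}

Here $\ell$ need not be invertible in $A$. By a theorem of Gabber \cite{KS}, the hypothesis on $A$ holds as soon as it holds for $A/I$. It covers all complete local Noetherian rings, with any ideal $I$, and rings such as $\ZZ[[t]]$ and $\ZZ_p\langle t\rangle$. In particular, the side conditions in \cite[\S8]{KM} are unnecessary (Corollary \ref{local}).

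In characteristic zero no hypothesis is needed.

\begin{Theorem}\label{mainzero}
Let $A$ be any $I$-adically complete Noetherian $\QQ$-algebra and $X$ any proper $A$-scheme. Then $(\Pic(X_n))$ is Mittag-Leffler, $\phi$ is injective, and
\[
\Br'(X)\xrightarrow{\ \sim\ }\invlim\Br'(X_n).
\]
\end{Theorem}

In characteristic $p$, some hypothesis on $A$ is needed. Example \ref{ex} gives a projective scheme over a non-excellent regular local ring of dimension two with $\delta=0$ and $\Ker(\phi)[p]\neq0$.

Both theorems rest on the following approximation theorem.

\begin{Theorem}\label{maintau}
Suppose $A$ is a Nagata ring of finite Krull dimension and $X$ is proper over $A$. For every $m$ there is an $n\geq m$ such that
\[
\mathrm{Im}[\Pic^\tau(X_n)\to\Pic^\tau(X_m)]=\mathrm{Im}[\Pic^\tau(X)\to\Pic^\tau(X_m)].
\]
\end{Theorem}

For $X$ flat and $I$ maximal, this is deduced in \cite[\S6]{KM} from strong Artin approximation for the Picard stack. Neither ingredient is available in general. The Picard stack of a non-flat morphism need not be algebraic, and Spivakovsky \cite{Spi} showed that strong approximation fails along non-maximal ideals.

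We instead assemble a sequence of approximate solutions into one solution over a large flat $A$-algebra (Section \ref{sec:bounded}). This idea comes from the ultraproduct proofs of Greenberg's theorem by Becker--Denef--Lipshitz--van den Dries \cite{BDLD} and Moret-Bailly \cite{MB}, and the reduction to principal ideals follows Elkik \cite{Elkik}. All we know about the fibers of the large algebra is that they are geometrically reduced. In Section \ref{sec:artin} we show that, because line bundles form a group, this suffices to descend a line bundle generically to a smooth algebra. The three theorems are proved in Sections \ref{sec:ML}--\ref{sec:criterion}.

Finiteness of the dimension is needed only for Lemma \ref{projective}, and we do not know whether it can be removed from Theorems \ref{main} and \ref{maintau}. When $\delta>0$, we do not determine the torsion of $\Ker(\phi)$ at the primes dividing $d$, nor its non-torsion classes.

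\section{Preliminaries}

For a scheme $X$ over $A$ and an $A$-algebra $B$ we write $X_B=X\otimes_AB$, and for $f\in A$ we write $X/f=X_{A/fA}$. Cohomology is \'etale cohomology. By Popescu's theorem we mean that a regular homomorphism of Noetherian rings is a filtered colimit of smooth ones \cite[Tag 07GC]{stacks}.

Let $A$, $I$ and $X$ be as in the introduction, and let $\mathfrak X$ be the formal completion of $X$. We use the following facts from \cite[\S\S2, 3, 5, 7]{KM}; see also \cite{BP}.

\begin{proposition}\label{known}
One has $\Pic(X)=\invlim\Pic(X_n)$, and there is an exact sequence
\[
0\to{\invlim}^1\Pic(X_n)\to H^2(\mathfrak X,\Gm)\to\invlim H^2(X_n,\Gm)\to0.
\]
The map $H^2(X,\Gm)\to H^2(\mathfrak X,\Gm)$ is injective. It is bijective on $\ell$-torsion if $\ell$ is invertible in $A$.
\end{proposition}

For a proper scheme over a Noetherian ring, numerical triviality is stable under base change and can be checked on closed fibers, and $N$ is free of finite rank \cite[Lem.\ 2.18, Thm.\ 1.4]{Keeler}. All closed points of $\Spec A$ lie in $V(I)$, so we get the inclusions stated in the introduction. We abbreviate $N_n=N(X_n)$.

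On the \'etale site of $X_0$, let $K_n=\Ker[\cO_{X_n}^\times\to\cO_{X_0}^\times]$. The boundary map
\[
o_n\colon\Pic(X_0)\to H^2(X_0,K_n)
\]
vanishes exactly on the line bundles that extend to $X_n$. The sheaf $K_n$ has a finite filtration with coherent quotients. If $\QQ\subset A$, the logarithm identifies it with $I\cO_X/I^{n+1}\cO_X$.

A scheme $Z$ locally of finite type over a field $k$ has a largest geometrically reduced closed subscheme $Z^\sharp$. Every morphism to $Z$ from a geometrically reduced $k$-scheme factors through $Z^\sharp$. If $Z$ is a group scheme, then $Z^\sharp$ is a smooth subgroup scheme. See \cite[Lem.\ C.4.1]{CGP}.

Finally, we use the Artin--Rees lemma and the theorem on formal functions in their pro-versions \cite[\S4.1]{EGA3}. For $f\in A$, the functor $\cF\mapsto(\cF/f^j\cF)_j$ from coherent sheaves on a Noetherian $A$-scheme to pro-sheaves is exact. If $\pi$ is proper, the maps $(\pi_*\cF)/f^j\to\pi_*(\cF/f^j)$ form a pro-isomorphism.

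\section{Line bundles over an Artinian base}\label{sec:artin}

In this section $(R,\fm,k)$ is an Artinian local ring and $X$ is a proper $R$-scheme, not necessarily flat.

\begin{definition}
An $R$-algebra $T$ is \emph{admissible} if it is flat and $T_k$ is geometrically reduced over $k$. A \emph{family} is a smooth affine $R$-scheme $Y$ with a line bundle $\cL$ on $X_Y$. A \emph{presentation} of a line bundle $M$ on $X_T$ is a point $y\in Y(T)$ together with an isomorphism $\alpha\colon y^*\cL\to M$.

The family is \emph{versal} if the following holds for every Henselian local admissible $T$, every nonzero $R$-flat quotient $\bar T$ of $T$, and every line bundle $M$ on $X_T$: each presentation of $M_{\bar T}$ lifts to a presentation of $M$.
\end{definition}

Since $T$ is Henselian, the pullback of a versal family along an affine \'etale morphism is versal.

\begin{proposition}\label{smoothing}
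If $B$ is admissible, then every line bundle $L$ on $X_B$ has a presentation in some versal family. In particular, $L$ descends to a smooth $R$-algebra.
\end{proposition}

\begin{proof}
We use induction on the length of $R$.

\smallskip
\emph{Step 1: the case $R=k$.} The Picard stack of $X$ is algebraic with affine diagonal, and it is a gerbe, hence smooth, over the Picard scheme $P$ (see \cite[\S4]{KM}). Let $\mathcal P^\sharp$ be the preimage of $P^\sharp$. It is smooth over $k$, is stable under tensor products and duals, and contains every line bundle over an admissible algebra.

Passing to a subalgebra, we may assume $B=Q/\mathfrak b$ with $Q$ a polynomial ring in finitely many variables. By smoothness of $\mathcal P^\sharp$, the bundle $L$ extends compatibly over all $Q/\mathfrak b^j$. By Grothendieck's existence theorem it extends over the completion $\widehat Q$. As $k\to\widehat Q$ is regular, Popescu's theorem gives a presentation of $L$ in some family $(Y_1,\cL_1)$.

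Choose an affine scheme $Y_2$, smooth over $\mathcal P^\sharp$, with a $k$-point lifting the trivial bundle \cite[Thm.\ 6.3]{LMB}. Let $\cL_2$ be the corresponding line bundle. Then $L$ has a presentation in $(Y_1\times Y_2,\cL_1\otimes\cL_2)$. The classifying map of this family is the composite of $Y_1\times Y_2\to Y_1\times\mathcal P^\sharp$, translation by $\cL_1$, and projection to $\mathcal P^\sharp$. It is therefore smooth and affine. Hensel's lemma now shows that the family is versal.

\smallskip
\emph{Step 2: the obstruction map.} Suppose $\fm\neq0$ and choose $0\neq\epsilon\in\fm$ with $\epsilon\fm=0$. A prime will denote reduction modulo $\epsilon$. Put $H^q=H^q(X,\epsilon\cO_X)$, a finite-dimensional $k$-vector space. For flat $T$, the kernel of $\cO_{X_T}^\times\to\cO_{X_{T'}}^\times$ is $\epsilon\cO_X\otimes_kT_k$. So the obstruction to extending a line bundle from $X_{T'}$ to $X_T$ lies in $H^2\otimes T_k$. If it vanishes, the isomorphism classes of extensions form a torsor under $H^1\otimes T_k$, and each extension has automorphism group $H^0\otimes T_k$. All of this is functorial in $T$ and compatible with tensor products.

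By induction, $L'$ has a presentation in a versal family $(Y',\cL')$ over $R'$. Lift $Y'$ to a smooth affine $R$-scheme $Y$. We view the obstruction for $\cL'$ as a morphism $o$ from $Y_k$ to the affine space $H^2$, and put
\[
Z=o^{-1}(0)^\sharp\subset Y_k.
\]
Every $y'\in Y'(T')$ lifts to $Y(T)$, so the obstruction for $y'^*\cL'$ is $o(y'_k)$. Hence:
\begin{itemize}
\item[$(*)$] If $T$ is admissible and $y'^*\cL'$ extends to $X_T$, then $y'_k$ factors through $Z$.
\end{itemize}

\smallskip
\emph{Step 3: $Z$ is smooth.} We construct a local Mal'cev operation on $Z$, that is, a substitute for $(a,b,c)\mapsto a-b+c$. Let $z\in Z$ be a closed point. In $Y'^3$ consider the partial diagonals $W_1=\{(a,b,b)\}$ and $W_2=\{(b,b,c)\}$. Their intersection is the small diagonal $\Delta$. If $W$ is their union, the exact sequence
\[
0\to\cO_W\to\cO_{W_1}\oplus\cO_{W_2}\to\cO_\Delta\to0
\]
shows that $W$ is flat over $R'$, and the sequence stays exact after tensoring with $\cO_{X'}$. The line bundle
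\[
M=p_1^*\cL'\otimes p_2^*\cL'^{-1}\otimes p_3^*\cL'
\]
has a canonical presentation over $W_1$ with point $p_1$, and one over $W_2$ with point $p_3$. They agree over $\Delta$, so they glue over $W$.

By versality, this presentation extends over the Henselization of $Y'^3$ at the point $z$ of $\Delta$. Let $m$ be the resulting morphism to $Y'$. On the closed fiber,
\[
o\circ m=o\circ p_1-o\circ p_2+o\circ p_3.
\]
As $Z^3$ is geometrically reduced, $m$ maps its Henselization into $Z$. Now spread out and extend scalars to $\bar k$, choosing a point above $z$. We get an \'etale neighborhood $(U,u)$ of $(z,z,z)$ in $Z^3$ and a morphism $m\colon U\to Z$ that equals $p_1$ over $W_1$ and $p_3$ over $W_2$.

Let $V\subset U$ be the preimage of $\{z\}\times\{z\}\times Z$. If $v\in V(\bar k)$ lies over $(z,z,c)$, then $m(v)=c$. So the derivative of $m$ in the first variable is a linear map $T_zZ\to T_cZ$. For $v=u$ it is the identity. After embedding $Z$ in an affine space, its matrix entries are regular functions on $V$, so it is injective for $v$ near $u$. Since $Z$ is reduced and $V\to Z$ is \'etale, we can choose such a $v$ for which $c$ is a smooth point on an irreducible component through $z$. Then
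\[
\dim T_zZ\leq\dim T_cZ=\dim_cZ\leq\dim_zZ,
\]
so $Z$ is smooth at $z$.

\smallskip
\emph{Step 4: the new family.} We return to $k$ and use a variant of N\'eron's dilatation. After replacing $Y$ by an affine \'etale neighborhood of $Z$, the normal bundle of $Z$ in $Y_k$ extends to a vector bundle $E$ on $Y$ \cite[Tag 07M5]{stacks}. Shrinking further, we find a section $t$ of $E$ whose restriction to $Y_k$ cuts out $Z$ transversally. These replacements preserve versality and $(*)$. By $(*)$, the presentation of $L'$ lifts to the new $Y'$.

Let $\mu_1,\dots,\mu_e$ generate $\fm$, and define
\[
Y^+=\Big\{(y,u_1,\dots,u_e)\in E^{\oplus e}:\ t(y)=\sum\mu_ju_j\Big\}.
\]
This affine scheme is smooth over $R$ by the Jacobian criterion. Its closed fiber maps into $Z$, so the pullback of $\cL'$ extends to a line bundle $\cL^+$ on $X_{Y^+}$.

Choose a basis of $H^1$, say with $h$ elements. Over $\mathbb A^h_R$, let $\mathcal H$ be the extension of the trivial bundle given by the tautological element of $H^1\otimes\cO(\mathbb A^h_k)$. The new family is
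\[
(Y^+\times\mathbb A^h,\ \cL^+\otimes\mathcal H).
\]
A presentation in it induces, modulo $\epsilon$, a presentation in $(Y',\cL')$.

\smallskip
\emph{Step 5: lifting presentations.} Let $T$ be admissible, let $\bar T$ be a flat quotient, possibly zero, and let $M$ be a line bundle on $X_T$. Suppose we are given a presentation $((\bar y,\bar u,\bar v),\bar\alpha)$ of $M_{\bar T}$ in the new family, and a presentation $(y',\alpha')$ of $M'$ in $(Y',\cL')$, and that they agree over $\bar T'$. We claim that both are induced by a presentation of $M$ in the new family. This will finish the proof. Indeed, the case $T=B$, $\bar T=0$ gives a presentation of $L$, and versality follows from that of $(Y',\cL')$.

The map $T\to T'\times_{\bar T'}\bar T$ is surjective with square-zero kernel. So there is a $y\in Y(T)$ lifting $y'$ and $\bar y$. By $(*)$ we can write $t(y)=\sum\mu_ju_j$ with $u_j\in y^*E$. Over $\bar T$, the differences $u_j-\bar u_j$ form a relation among the $\mu_j$ in the flat $R$-module $\bar y^*E$. This is a combination of relations with coefficients in $R$, so it lifts to a relation in $y^*E$. We may therefore assume that $u$ lifts $\bar u$.

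Now $M$ and $(y,u)^*\cL^+$ are two extensions of $y'^*\cL'$. Their difference is an element of $H^1\otimes T_k=T_k^h$ with image $\bar v_k$ in $\bar T_k^h$. Since $T\to T_k\times_{\bar T_k}\bar T$ is surjective, some $v\in T^h$ lifts both this difference and $\bar v$. Then $\alpha'$ extends to an isomorphism $\alpha\colon(y,u,v)^*(\cL^+\otimes\mathcal H)\to M$. Over $\bar T$ it differs from $\bar\alpha$ by an element of $H^0\otimes\bar T_k$. We lift this element to $H^0\otimes T_k$ and correct $\alpha$.
\end{proof}

\section{Boundedness of numerically trivial line bundles}\label{sec:bounded}

In this section $A$ is a Noetherian ring of finite Krull dimension and $\Sigma\subset A$ is a subset. A \emph{gauge} is a function $\nu\colon\Sigma\times\NN\to\NN$ such that, for each $f$, we have $\nu(f,n)\to\infty$ as $n\to\infty$. For $\lambda=(f,n)$ put
\[
A^\nu_\lambda=A/f^{\nu(\lambda)}A,\qquad B^\nu=\prod_\lambda A^\nu_\lambda,\qquad B=\varinjlim_\nu B^\nu.
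\]
The colimit is taken as $\nu$ decreases, and it is filtered. We allow $\nu(\lambda)=0$, in which case $A^\nu_\lambda=0$.

More generally, suppose that for each $f\in\Sigma$ we have an inverse system of abelian groups $(M_{f,j})_{j\geq0}$ with $M_{f,0}=0$. Put
\[
[M_{f,j}]=\varinjlim_\nu\prod_{(f,n)}M_{f,\nu(f,n)}.
\]
This functor is exact, and it vanishes if each of the systems is pro-zero. Hence it turns pro-isomorphisms into isomorphisms.

\begin{lemma}\label{B}
For a finite $A$-module $M$ we have $M\otimes_AB=[M/f^jM]$. The algebra $B$ is flat over $A$. If $A$ is Nagata, its fibers are geometrically reduced.
\end{lemma}

\begin{proof}
Tensoring with $M$ commutes with products and colimits, which gives the formula. Flatness follows by Artin--Rees.

Let $F$ be a finite extension of the residue field at a prime $\fp$, and let $A'$ be the integral closure of $A/\fp$ in $F$. If $A$ is Nagata, then $A'$ is finite over $A$, so $A'\otimes B=[A'/f^jA']$. By normality, $x^2\in f^jA'$ implies $x\in f^{\lfloor j/2\rfloor}A'$. Thus $A'\otimes B$ is reduced, and so is its localization $F\otimes B$.
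\end{proof}

\begin{definition}
Let $X$ be proper over $A$. A collection of line bundles $L_\lambda$ on the schemes $X_{A^\nu_\lambda}$ is \emph{bounded} if, after decreasing $\nu$, there is a line bundle on $X_{B^\nu}$ whose restriction to each factor is isomorphic to $L_\lambda$.
\end{definition}

We will show that every collection of numerically trivial line bundles is bounded. We begin with projective schemes.

\begin{lemma}\label{sections}
If $X$ is projective over $A$ and $\cL$ is a line bundle on $X_{B^\nu}$, then
\[
H^0(X_B,\cL)\xrightarrow{\ \sim\ }\varinjlim_{\nu'\leq\nu}\prod_\lambda H^0(X_{A_\lambda^{\nu'}},\cL).
\]
\end{lemma}

\begin{proof}
For $\cL=\cO(a)$, this follows from flat base change, Lemma \ref{B} and the theorem on formal functions. In general, choose an exact sequence $\cO(-b)^{s}\to\cO(-a)^{r}\to\cL^{-1}\to0$ on $X_{B^\nu}$. Its dual stays left exact after any base change, so we are reduced to the first case.
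\end{proof}

\begin{lemma}\label{vanishing}
Let $X\subset\mathbb P^c_A$ be closed and let $\cF$ be coherent on $X$.
\begin{enumerate}
\item For fixed $m$, the number $h^0(X_\kappa,L(m))$ is bounded as $\kappa$ ranges over fields over $A$ and $L$ over $\Pic^\tau(X_\kappa)$.
\item There is an $m_0$ with the following property. If $T$ is a Noetherian $A$-algebra with $\Tor^A_j(\cF,T)=0$ for $j>0$, and $L\in\Pic^\tau(X_T)$, then $H^q(X_T,\cF_T\otimes L(m))=0$ for all $q>0$ and $m\geq m_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By generic flatness, $\Spec A$ is a finite union of integral locally closed subschemes $\Spec A_i$ such that $X_{A_i}$ and the sheaves $\Tor_j^A(\cF,A_i)$, $j\leq c$, are flat over $A_i$. For a field $\kappa$ over $A_i$ and $j\leq c$, we then have $\Tor_j^A(\cF,\kappa)=\Tor_j^A(\cF,A_i)\otimes_{A_i}\kappa$. The numerically trivial line bundles on the geometric fibers of $X_{A_i}$ all occur in one family of finite type over $A_i$ \cite[Exp.\ XIII, Thm.\ 4.7]{SGA6}. This proves (1). Serre vanishing on these families gives an $m_0$ such that
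\begin{equation}\label{fibers}
H^q(X_\kappa,\Tor^A_j(\cF,\kappa)\otimes L(m))=0
\end{equation}
for all $\kappa$, all $L\in\Pic^\tau(X_\kappa)$, and all $q>0$, $j\leq c$, $m\geq m_0$.

For (2), put $C=R\Gamma(X_T,\cF_T\otimes L(m))$ and let $\kappa$ be a residue field of $T$. By hypothesis $\Tor_j^T(\cF_T,\kappa)=\Tor_j^A(\cF,\kappa)$. So there is a spectral sequence whose terms are the groups on the left of \eqref{fibers}, for all $q,j\geq 0$, converging to $H^{q-j}(C\otimes^{\mathbf L}_T\kappa)$. Only $q\leq c$ contributes, so $C\otimes^{\mathbf L}_T\kappa$ has no cohomology in positive degrees. The complex $C$ is bounded with finitely generated cohomology. Nakayama's lemma, applied to its top cohomology, finishes the proof.
\end{proof}

\begin{lemma}\label{projective}
If $X$ is projective over $A$, then every collection $(L_\lambda)$ of numerically trivial line bundles is bounded.
\end{lemma}

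\begin{proof}
We first find a uniform twist that is globally generated. Let $\cT_f\subset\cO_X$ be the $f$-power torsion. It depends only on the set of associated points of $X$ at which $f$ vanishes, so only finitely many subsheaves occur. Decrease $\nu$ so that, for each $\lambda=(f,n)$, the integer $j=\nu(\lambda)$ is either zero or satisfies $f^j\cT_f=0$. In the second case there is an exact sequence
\[
0\to\cT_f\to\cO_X/f^j\to(\cO_X/\cT_f)/f^j\to0.
\]
Lemma \ref{vanishing} applies to the left term, over the base $A/\mathrm{Ann}(\cT_f)$ and with $T$ equal to the base. It applies to the right term, over the base $A'=A/\mathrm{Ann}(\cO_X/\cT_f)$ and with $T=A'/f^j$, because $f$ is a nonzerodivisor on $\cO_X/\cT_f$ and on $A'$. Hence there is an $m_0$, independent of $\lambda$, such that $L_\lambda^{\pm1}(m)$ has no higher cohomology for $m\geq m_0$. By Castelnuovo--Mumford regularity we may fix an $m$ for which all $L_\lambda^{\pm1}(m)$ are globally generated.

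Next we bound the number of generators. Let $r_0$ be the bound in Lemma \ref{vanishing}(1), and let $M$ be one of these bundles. Given some sections of $M$, let $D\subset\Spec A$ be the image of their common zero locus. It is closed; let $\fq_1,\dots,\fq_s$ be its generic points. For each $i$, some $r_0$-tuple of global sections generates $M$ on the fiber over $\fq_i$. Add these tuples with coefficients $c_i\in\bigcap_{i'\neq i}\fq_{i'}\smallsetminus\fq_i$. The sum generates $M$ on all $s$ fibers, so adjoining it lowers $\dim D$. Thus $M$ is generated by $r=r_0(\dim A+1)$ sections.

Choose generators $\sigma_1,\dots,\sigma_r$ of $L_\lambda(m)$ and $\tau_1,\dots,\tau_r$ of $L_\lambda^{-1}(m)$. The matrix $a_\lambda=(\tau_i\sigma_j)$ is the composite
\[
\cO^r\twoheadrightarrow L_\lambda(m)\hookrightarrow\cO(2m)^r.
\]
By Lemma \ref{sections}, after decreasing $\nu$ the $a_\lambda$ come from a map $a\colon\cO^r\to\cO(2m)^r$ on $X_{B^\nu}$ whose $2\times2$ minors vanish.

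The zero scheme of $a$ is proper and finitely presented over $B^\nu$. Its image is closed and constructible, so it is defined by a finitely generated ideal. This ideal becomes the unit ideal in every factor of $B^\nu$, and being finitely generated it is the unit ideal. Therefore $a$ vanishes nowhere. Its image is then a line subbundle whose formation commutes with base change. Twisting it by $\cO(-m)$ gives the required line bundle.
\end{proof}

To pass to proper schemes we glue along a blow-up. Let $\pi\colon X'\to X$ be the blow-up of a proper $A$-scheme in an ideal $\mathcal J$, and write $\cO(n)=\mathcal J^n\cO_{X'}$. After replacing $\mathcal J$ by a power, we have
\begin{equation}\label{blowup}
\mathcal J^n\xrightarrow{\ \sim\ }R\pi_*\cO(n)\qquad\text{for all }n\geq1,
\end{equation}
by \cite[2.2.1, 2.3.1]{EGA3}. Put $Z=V(\mathcal J)$ and $E=\pi^{-1}(Z)$. The case $n=1$ gives
\begin{equation}\label{square}
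\cO_X=\pi_*\cO_{X'}\times_{\pi_*\cO_E}\cO_Z.
\end{equation}

\begin{lemma}\label{gluing}
Let $L'$ and $M$ be line bundles on $X'_B$ and $Z_B$, with an isomorphism between their pullbacks to $E_B$. These data are induced by a line bundle on $X_B$.
\end{lemma}

\begin{proof}
Both \eqref{blowup} and \eqref{square} persist over the flat algebra $B$. It is enough to show that the data are trivial locally on $X_B$, for then $\pi_*L'\times_{\pi_*(L'|_E)}M$ is the required bundle. This is clear away from $Z_B$.

Let $V\subset X_B$ be an affine open over which $M$ is trivial, and put $V'=\pi^{-1}(V)$. For $n\geq1$, the sheaf $L'(n)/L'(n+1)\cong\cO(n)/\cO(n+1)$ has no higher cohomology on $V'$. So $H^1(V',L'(n+1))\to H^1(V',L'(n))$ is surjective. These groups vanish for large $n$: resolve $L'$ on the left by finite sums of twists of $\cO$, and use \eqref{blowup} and finiteness of the cohomological dimension. Hence $H^1(V',L'(1))=0$.

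It follows that the given trivialization of $L'$ on $E_B\cap V'$ lifts to a section of $L'$ on $V'$. As $\pi$ is proper, this section is a trivialization over a neighborhood of $Z_B\cap V$.
\end{proof}

\begin{proposition}\label{bounded}
If $X$ is proper over $A$, then every collection $(L_\lambda)$ of numerically trivial line bundles is bounded.
\end{proposition}

\begin{proof}
We use Noetherian induction on $X$. By Chow's lemma in the form of \cite[Cor.\ 5.7.14]{RG} or \cite[Cor.\ 2.6]{Conrad}, there is a blow-up $X'\to X$ with nowhere dense center such that $X'$ is projective over $A$. We keep the notation above.

The pullbacks of $(L_\lambda)$ to $X'$ and $Z$ are bounded, by Lemma \ref{projective} and induction. As $E$ is projective, Lemma \ref{sections} shows that their identifications over $E$ come from an isomorphism over $E_B$. Apply Lemma \ref{gluing} and descend to some $B^\nu$. We obtain a line bundle $\cL$ on $X_{B^\nu}$ such that each $M_\lambda=L_\lambda\otimes\cL_\lambda^{-1}$ has trivializations over $X'$ and $Z$ that agree over $E$. For $\lambda=(f,n)$, these form a section of $M_\lambda\otimes\mathcal A_{f,\nu(\lambda)}$, where
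\[
\mathcal A_{f,j}=\pi_*(\cO_{X'}/f^j)\times_{\pi_*(\cO_E/f^j)}\cO_Z/f^j.
\]
By \eqref{square}, Artin--Rees and formal functions, the maps $\cO_X/f^j\to\mathcal A_{f,j}$ form a pro-isomorphism for each $f$. So after decreasing $\nu$, our section comes from a section of $M_\lambda$. It vanishes nowhere, because $X'\sqcup Z\to X$ is surjective. Thus $L_\lambda\cong\cL_\lambda$.
\end{proof}

\section{The Mittag-Leffler property}\label{sec:ML}

In this section $A$ is an $I$-adically complete Nagata ring of finite Krull dimension, and $X$ is proper over $A$.

\begin{proposition}\label{principal}
Let $\fp$ be a minimal prime of $A$ not containing $I$. There are $f\in I\smallsetminus\fp$ and $n\geq1$ such that, for every $L\in\Pic^\tau(X/f^n)$, the restriction $L|_{X_0}$ extends to $X$.
\end{proposition}

\begin{proof}
Suppose not, and put $\Sigma=I\smallsetminus\fp$. For each $f\in\Sigma$ and $n\geq1$, choose $L_{(f,n)}\in\Pic^\tau(X/f^n)$ whose restriction to $X_0$ does not extend. Proposition \ref{bounded} assembles these into a line bundle $\cL$ on some $X_{B^\nu}$, which we pull back to $X_B$.

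By Lemma \ref{B}, the algebra $B\otimes A_\fp$ is admissible over the Artinian ring $A_\fp$. Apply Proposition \ref{smoothing} and spread out. We find an $f\notin\fp$, a smooth $A[1/f]$-algebra $D$ and a map $D\to B[1/f]$, such that $\cL[1/f]$ is pulled back from $X_D$. Multiplying $f$ by an element of $\Sigma$, we may assume $f\in\Sigma$. We fix this $f$.

Let $C=\varinjlim_{n_0}\prod_{n\geq n_0}A$. Let $J\subset C$ be the ideal of sequences that tend to zero $f$-adically, and put $\bar B=C/J$. Projection to the factors $(f,n)$ gives a map $B\to\bar B$. The algebra $\bar B$ is flat, by Lemma \ref{B} for the set $\{f\}$.

Multiplication by $f$ is surjective on $J$. It is also injective, since $\mathrm{Ann}(f)\cap f^jA=0$ for large $j$. So $J$ is also the kernel of $C[1/f]\to\bar B[1/f]$. The pair $(A,fA)$ is Henselian, hence so are $(C,fC)$ and $(C,J)$. Being Henselian depends only on the nonunital ring $J$, by Gabber's criterion \cite[Tag 09XI]{stacks}. Thus $(C[1/f],J)$ is Henselian. Since $D$ is smooth, the map $D\to\bar B[1/f]$ lifts to $C[1/f]$ (\cite{Elkik}, \cite[Tag 07M7]{stacks}). So the pullback of $\cL$ to $X_{\bar B[1/f]}$ extends to $X_{C[1/f]}$.

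For an affine open $\Spec O\subset X$, flatness of $\bar B$ shows that the surjections $O\otimes C\to O\otimes\bar B$ and $O\otimes C[1/f]\to O\otimes\bar B[1/f]$ both have kernel $O\otimes J$. They therefore form a Milnor square. Patching \cite[\S2]{Milnor} gives a line bundle on $X_C$ that extends $\cL_{\bar B}$. It is defined over $\prod_{n\geq n_0}A$ for some $n_0$, and so it yields line bundles $M_n$ on $X$ for $n\geq n_0$.

Finally,
\[
C/fC=\bar B/f\bar B=\varinjlim_{n_0}\prod_{n\geq n_0}A/fA.
\]
The isomorphism with $\cL$ over this ring is defined at a finite stage. Hence $M_n\cong L_{(f,n)}$ on $X/f$ for large $n$. As $X_0\subset X/f$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintau}]
Replacing $I$ by $I^{m+1}$, we may assume $m=0$. Any extension of a numerically trivial line bundle on $X_0$ is numerically trivial. So we need an $n$ such that $L|_{X_0}$ extends to $X$ for every $L\in\Pic^\tau(X_n)$. This is clear if $I$ is nilpotent. By Noetherian induction, we may assume it holds over $A/\mathfrak a$ for every nonzero ideal $\mathfrak a\subset I$.

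If $I$ is not nilpotent, Proposition \ref{principal} applies. Let $f$ be the element and $j$ the exponent that it provides. Then $f^j\neq0$. By induction there is an $n$ such that $L|_{X_0}$ extends to $X/f^j$ for every $L\in\Pic^\tau(X_n)$. By the choice of $f$ and $j$, it then extends to $X$.
\end{proof}

\begin{corollary}\label{lattices}
The following hold.
\begin{enumerate}
\item $N(X)=\bigcap_nN_n$ and ${\invlim}^1\Pic(X_n)={\invlim}^1N_n$.
\item $(\Pic(X_n))$ is Mittag-Leffler if and only if $\delta=0$.
\item There is an $s$ such that, for all $n\geq s$, the group $N_s/N_n$ is finite and $L\mapsto o_n(L|_{X_0})$ embeds it in $H^2(X_0,K_n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider the exact sequences
\[
0\to\Pic^\tau(X_n)\to\Pic(X_n)\to N_n\to0.
\]
The system on the left is Mittag-Leffler by Theorem \ref{maintau}. Taking limits gives (1). Moreover, the middle system is Mittag-Leffler if and only if the chain $(N_n)$ stabilizes. By (1), this happens if and only if $N(X)$ has finite index in some $N_n$. This proves (2).

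For (3), choose $s$ so that $\rk N_n$ is constant for $n\geq s$, and so that the restriction to $X_0$ of every element of $\Pic^\tau(X_s)$ extends to $X$. For $L\in\Pic(X_s)$, the class of $L$ then lies in $N_n$ if and only if $L|_{X_0}$ extends to $X_n$.
\end{proof}

\begin{corollary}\label{local}
Let $A$ be a complete local Noetherian ring with maximal ideal $I$ and residue characteristic $p>0$, and let $\ell>1$ be prime to $p$. For every proper $A$-scheme $X$, the following are equivalent: $(\Pic(X_n))$ is Mittag-Leffler; $\phi$ is injective; $\Ker(\phi)[\ell]=0$; $\rk N(X)=\rk N(X_0)$.
\end{corollary}

\begin{proof}
Each condition implies the next by \cite[\S8]{KM}; the N\'eron--Severi groups used there have the same ranks as $N(X)$ and $N(X_0)$ \cite[\S4]{KM}. The last condition gives $\delta=0$, so it implies the first by Corollary \ref{lattices}.
\end{proof}

In particular, in this setting $\Ker(\phi)[\ell]=0$ forces ${\invlim}^1\Pic(X_n)=0$. This answers a question left open in \cite[\S8]{KM}.

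\section{Formal GAGA in characteristic zero}

\begin{proof}[Proof of Theorem \ref{mainzero}]
First suppose that $A$ is Nagata of finite dimension. The groups $H^2(X_0,K_n)$ are $\QQ$-vector spaces, so Corollary \ref{lattices}(3) gives $N_n=N_s$ for $n\geq s$. Hence $\delta=0$ and $(\Pic(X_n))$ is Mittag-Leffler.

Now let $A$ be arbitrary. Using the logarithm, put
\[
H_n=H^2(X_0,K_n)=H^2(X,I\cO_X/I^{n+1}\cO_X),\qquad H=H^2(X,I\cO_X).
\]
By the theorem on formal functions, $H=\invlim H_n$, and the kernels of the maps $H\to H_n$ define the $I$-adic topology on the finite $A$-module $H$. Let $G\subset H$ be the image of $\invlim o_n\colon\Pic(X_0)\to H$. The images of $\Pic(X_n)$ in $\Pic(X_0)$ stabilize if and only if
\begin{equation}\label{discrete}
G\cap I^nH=0\qquad\text{for large }n.
\end{equation}

Choose finitely many maximal ideals of $A$ such that each associated prime of $H$ is contained in one of them. Let $A_1,\dots,A_r$ be the completed local rings at these ideals. Then $H\to\prod_iH\otimes A_i$ is injective. By flat base change, $H\otimes A_i$ is the analogue of $H$ for $X_{A_i}$, and $G$ maps into the analogue of $G$. Each $A_i$ is $I$-adically complete, Nagata and of finite dimension, so \eqref{discrete} holds over $A_i$ by the first paragraph. Hence it holds over $A$. Applying this to every power of $I$, we see that $(\Pic(X_n))$ is Mittag-Leffler.

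By Proposition \ref{known}, $\phi$ is injective and identifies $\Br'(X)$ with the torsion subgroup of $\invlim H^2(X_n,\Gm)$. It remains to show that every $(\alpha_n)\in\invlim\Br'(X_n)$ is torsion. Passing to a multiple, we may assume $\alpha_0=0$. Let $G_n\subset H_n$ be the image of $o_n$. Then $\alpha_n$ lies in
\[
(H_n/G_n)_{\mathrm{tors}}=G_n\otimes\QQ/\ZZ.
\]
By \eqref{discrete}, the map $G_{n+1}\to G_n$ is bijective for large $n$. So the order of $\alpha_n$ is eventually constant.
\end{proof}

\section{The criterion for injectivity}\label{sec:criterion}

In this section $A$ is quasi-excellent of finite dimension. In particular it is Nagata. To prove Theorem \ref{main} we must produce Brauer classes on $X$ when $\delta>0$. Proposition \ref{known} does not suffice, since $A$ may have no invertible prime. We work instead with the sheaf
\[
K=\Ker[i^{-1}\cO_X^\times\to\cO_{X_0}^\times],
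\]
where $i\colon X_0\to X$ is the inclusion. This sheaf was used over $p$-adic bases in \cite{GM}. Its boundary map $o\colon\Pic(X_0)\to H^2(X_0,K)$ induces all the $o_n$.

\begin{lemma}\label{denominators}
Let $L\in\Pic(X_0)$, and suppose $o_n(L)$ is torsion for all $n$. Then $o(L)$ vanishes on $X_0[1/d]$ for some integer $d\geq1$.
\end{lemma}

\begin{proof}
Let $\widehat A_\QQ$ be the $I$-adic completion of $A_\QQ=A\otimes\QQ$. The bundle $L_\QQ$ extends to every $X_n\otimes\QQ$, because its obstructions are torsion elements of $\QQ$-vector spaces. By Theorem \ref{mainzero} and Proposition \ref{known}, it extends over $\widehat A_\QQ$.

The map $A_\QQ\to\widehat A_\QQ$ is regular \cite[Tag 0AH2]{stacks}. By Popescu's theorem, the extension descends to a smooth $A_\QQ$-algebra with a map to $A_\QQ/IA_\QQ$. This map lifts to an \'etale neighborhood of $V(I)$ \cite[Tag 07M7]{stacks}. Spreading out, we find an integer $d$, an \'etale $A[1/d]$-algebra $A'$ with $A'/IA'=(A/I)[1/d]$, and an extension of $L[1/d]$ to $X_{A'}$. This extension defines a lift of $L[1/d]$ to $H^1(X_0[1/d],i^{-1}\cO_X^\times)$.
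\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) follow from Proposition \ref{known}, and (e)$\Rightarrow$(a) follows from Corollary \ref{lattices}. The last assertion of the theorem gives (d)$\Rightarrow$(e), so it remains to prove that assertion.

Take $s$ as in Corollary \ref{lattices}. Split the surjection $\Pic(X_s)\to N_s$ and restrict to $X_0$. This gives a homomorphism $N_s\to\Pic(X_0)$, written $x\mapsto L_x$, with all $o_n(L_x)$ torsion. Apply Lemma \ref{denominators} to a basis of $N_s$. We obtain an integer $d$ and a homomorphism
\[
\omega\colon N_s\to H^2_W(X_0,K),\qquad W=V(d)\subset X_0,
\]
such that $\omega(x)$ maps to $o(L_x)$. Enlarging $d$, we may assume that it kills the torsion of $N_0/N_s$. Let $\ell$ be prime to $d$. We use two facts about cohomology with supports.
\begin{itemize}
\item[(i)] Each element of $H^2_W(X_0,K_n)$ is killed by a power of $d$. This holds for coherent sheaves, hence for $K_n$.
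\item[(ii)] Multiplication by $\ell$ is bijective on $H^2_W(X_0,K)$. Indeed, by Hensel's lemma it is bijective on $K$ over the open neighborhood $X_0[1/\ell]$ of $W$.
\end{itemize}

\emph{Upper bound.} Put $\Gamma=N_s/N(X)$, a finitely generated group of rank $\delta$, and $\widehat\Gamma=\invlim N_s/N_n$. By Corollary \ref{lattices}(1), there is an exact sequence
\[
0\to\Gamma\to\widehat\Gamma\to{\invlim}^1\Pic(X_n)\to0.
\]
By (i) and Corollary \ref{lattices}(3), each $N_s/N_n$ is killed by a power of $d$. So $\ell$ acts bijectively on $\widehat\Gamma$, and
\[
\Ker(\phi)[\ell]\subset\big({\invlim}^1\Pic(X_n)\big)[\ell]\cong\Gamma/\ell\Gamma\cong(\ZZ/\ell\ZZ)^\delta.
\]

\emph{Lower bound.} Using (ii), let $\beta(x)\in H^2(X_0,K)$ be the image of $\omega(x)/\ell$. Then $\ell\beta(x)=o(L_x)$, so $\beta$ induces a homomorphism
\[
\alpha\colon N_s\to H^2(X_0,i^{-1}\cO_X^\times)[\ell].
\]
By (i), the image of $\beta(x)$ in $H^2(X_0,K_n)$ has finite order prime to $\ell$. It is therefore an integer multiple of $o_n(L_x)$. Hence $\alpha(x)$ maps to zero in $H^2(X_n,\Gm)$ for every $n$.

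Let $\mathcal C$ be the cone of $\ell\colon\cO_X^\times\to\cO_X^\times$ on the \'etale site of $X$. Its cohomology sheaves are torsion, whether or not $\ell$ is invertible. Gabber's proper base change theorem for Henselian pairs \cite[Cor.\ 1]{Gabber} gives $H^1(X,\mathcal C)=H^1(X_0,i^{-1}\mathcal C)$. It follows that
\[
H^2(X,\Gm)[\ell]\to H^2(X_0,i^{-1}\cO_X^\times)[\ell]
\]
is surjective. Thus every $\alpha(x)$ has a preimage in $\Ker(\phi)[\ell]$.

Suppose $\alpha(x)=0$. Then $\beta(x)=o(M)$ for some $M\in\Pic(X_0)$, so $L_x\otimes M^{-\ell}$ extends to every $X_n$. Its class lies in $\bigcap N_n=N(X)$. Since $N_0/N_s$ has no $\ell$-torsion, we get
\[
x\in N_s\cap(N(X)+\ell N_0)=N(X)+\ell N_s.
\]
So the image of $\alpha$ has at least $|\Gamma/\ell\Gamma|=\ell^\delta$ elements, and the same is true of $\Ker(\phi)[\ell]$.
\end{proof}

\section{An example}

We show that Theorems \ref{main} and \ref{maintau} fail for general Noetherian rings of finite dimension.

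Let $k$ be a field containing $\overline{\mathbb F}_p$ with $[k:k^p]=\infty$. Let $V=k^p[[\varpi]][k]$ be Nagata's discrete valuation ring \cite[Appendix, Ex.\ 3]{Nagata}. Its completion $\widehat V=k[[\varpi]]$ satisfies $\widehat V^p\subset V\neq\widehat V$. We take $A=V[[t]]$ and $I=(t)$. Thus $A$ is an $I$-adically complete regular local ring of dimension two.

\begin{lemma}\label{unit}
There are a finite local $A$-algebra $A'$ and a unit $u\in A'$ that is a $p$th power modulo every power of $t$, but is not a $p$th power.
\end{lemma}

\begin{proof}
Let $F$ be the fraction field of $V$ and choose $w\in\widehat V\smallsetminus V$. The quotient $\widehat V/V$ is an $F$-vector space, so $\widehat V[[t]]/A=(\widehat V/V)[[t]]$ contains $F[[t]]w$. Let $P\subset\widehat V[[t]]$ be the preimage of this submodule. Taking the coefficient of $w$ gives an $A$-linear surjection $\theta\colon P\to(F/V)[[t]]$ with kernel $A+Aw$.

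The target of $\theta$ is a $\widehat V[[t]]$-module. In it, the element $g=\sum_n\varpi^{-n^2}t^n$ has annihilator zero. Indeed, in a quotient of two elements of $\widehat V[[t]]$, the valuation of the $n$th coefficient is bounded below by a linear function of $n$. Choose $x\in P$ with $\theta(x)=g$, and put $A'=A[w,x]\subset\widehat V[[t]]$. This algebra is finite and local, since $w^p,x^p\in A$.

For $c\in\widehat V$, choose $h_c\in P$ with $\theta(h_c)=cg$. If $c'\in V$ is congruent to $c$ modulo $\varpi^{n^2}$, then $\theta(h_c-c'x)$ is divisible by $t^n$. Hence
\[
h_c\in A'+t^n\widehat V[[t]]\qquad\text{for all }n.
\]
Suppose that all $h_c$ lie in $A'$. Then $\widehat Vg$ is contained in the finite $A$-module $\theta(A'\cap P)$. As $g$ has annihilator zero, $\widehat V$ generates a finite $A$-submodule of $\widehat V[[t]]$. Setting $t=0$, we find that $\widehat V$ is finite over $V$. This is impossible, because $\widehat V/V$ is a nonzero $F$-vector space.

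So some $h=h_c$ is not in $A'$. Adding $1$ if necessary, we may assume that $h$ is a unit of $\widehat V[[t]]$. Then $u=h^p$ is a unit of $A$. It is not a $p$th power in $A'$, since $\widehat V[[t]]$ is a domain. If $a\in A'$ and $h-a\in t^n\widehat V[[t]]$, then $u-a^p\in t^{pn}A$.
\end{proof}

\begin{Example}\label{ex}
By Serre \cite[Prop.\ 15]{Serre}, there is a smooth complete intersection surface $\widetilde S$ over $\overline{\mathbb F}_p$ with a free action of $G=\ZZ/p\ZZ$. Put $S=\widetilde S/G$ and
\[
X=S\otimes_{\overline{\mathbb F}_p}A',\qquad\widetilde X=\widetilde S\otimes_{\overline{\mathbb F}_p}A'.
\]
Then $X$ is projective over $A$ and smooth over $A'$. The group $N(S)$ does not change under extension of the algebraically closed ground field. So $N(X)=N(X_0)=N(S)$ and $\delta=0$.

The Hochschild--Serre spectral sequence gives an exact sequence
\[
\Pic(\widetilde X)^G\to H^2(G,A'^\times)=A'^\times/(A'^\times)^p\to H^2(X,\Gm).
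\]
Since $H^1(\widetilde S,\cO)=0$ and $A'$ is local, we have $\Pic(\widetilde X)=\Pic(\widetilde S)$. By functoriality, the first map factors through $H^2(G,\overline{\mathbb F}_p^\times)=0$. Hence the unit $u$ of Lemma \ref{unit} defines a class of order $p$ in $H^2(X,\Gm)$. This class vanishes on every $X_n$, because $u$ is a $p$th power in $A'/t^{n+1}A'$.

Thus $\Ker(\phi)[p]\neq0$ although $\delta=0$. As $(N_n)$ is constant, Proposition \ref{known} also shows that $(\Pic^\tau(X_n))$ is not Mittag-Leffler.
\end{Example}

\end{document}
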